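\documentclass[11pt]{amsart}

\usepackage{mathtools, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\nabla}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\title{A short proof that 2-product eigenbases characterize flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schildkraut and Speciel proved that flat tori are the only connected closed Riemannian manifolds with a Laplace eigenbasis in which every product of two elements has at most two terms. We give a short and elementary proof. Flatness follows from applying the product rule twice at the common maxima of two basis elements, and a comparison of frequencies then shows that every deck transformation is a translation.
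\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq 1$, closed and connected, with Laplacian $\Delta=-\operatorname{div}\grad$. By an \emph{eigenbasis} we mean an orthonormal basis of $L^2(M,\R)$ made of eigenfunctions of $\Delta$. The eigenvalues and the multiplication table of an eigenbasis together determine $(M,g)$; see \cite[Theorem~1.2]{SS} and the references given there. Schildkraut and Speciel \cite{SS} asked how the geometry shows up in this table, and singled out the case in which the table is sparse.

\begin{defn}
An eigenbasis is an \emph{$N$-product eigenbasis} if, for all of its elements $\phi$ and $\psi$, equal or not, the expansion of $\phi\psi$ in the basis has at most $N$ nonzero terms.
\end{defn}

The purpose of this paper is to give a simpler proof of their main theorem on manifolds.

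\begin{theorem}[{Schildkraut--Speciel \cite[Theorem~1.5]{SS}}]
\label{thm: main}
The manifold $(M,g)$ has a $2$-product eigenbasis if and only if it is isometric to $\R^n/\Lambda$ for a full-rank lattice $\Lambda\subset\R^n$.
\end{theorem}

\noindent On a torus, sines and cosines form such a basis (Example~\ref{ex: torus}). We split the other implication into two propositions. Call a function on $\R^n$ a \emph{plane wave} if it has the form $C\cos(\ip{\xi,x}+\theta)$ with $C\neq0$ and $\xi\neq 0$. In Section~\ref{sec: flat} we prove

\begin{prop}
\label{prop: flat}
If $(M,g)$ has a $2$-product eigenbasis, then $g$ is flat, and each nonconstant element of the basis lifts to a plane wave on the universal cover $\R^n$.
\end{prop}

\noindent The idea is as follows. Write two rescaled basis elements locally as $\cos\alpha$ and $\cos\beta$. Repeated squaring shows that $\cos(2^k\alpha)$ and $\cos(2^k\beta)$ are also rescaled basis elements. At the points where both equal $1$, the $2$-product property forces $\ip{\grad\alpha,\grad\beta}^2$ to take a single value. If $\alpha$ and $\beta$ belong to a coordinate system, these points form nested grids which become dense as $k\to\infty$. So the metric has constant coefficients in such coordinates.

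Once the basis is known to consist of plane waves, the rest is linear algebra. Section~\ref{sec: torus} proves

\begin{prop}
\label{prop: torus}
If $(M,g)$ is flat and has a $2$-product eigenbasis whose nonconstant elements lift to plane waves, then it is a flat torus.
\end{prop}

We do not treat the analogous theorem for graphs \cite[Theorem~1.10]{SS}.

\subsection{Future work}

In our argument squares play a special role. Every other product is only required to be a sum of two eigenfunctions, which need not be multiples of basis elements. We do not know whether this last requirement can be dropped.

\begin{prob}
Suppose that the square of each element of an eigenbasis has at most two terms. Must $(M,g)$ be a flat torus?
\end{prob}

\section{Background and a Motivating Example}
\label{sec: background}

The coefficients in the expansion of a product of eigenfunctions are known as triple products. Their size and distribution have been studied in number theory and in geometric analysis, for instance in \cite{Sarnak, Steinerberger, Wyman}; a fuller account is in \cite[Section~2]{SS}.

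We know of three earlier routes to Theorem~\ref{thm: main}. Schildkraut and Speciel give two proofs of flatness. The first \cite[Section~3]{SS} builds global phase functions using Wang's theorem on transnormal functions \cite{Wang} and the Morse--Bott lemma, and then takes a high-frequency limit using nonstationary phase. The second \cite[Sections~5 and~6]{SS} classifies the components of a graph which records multiplication by a primitive eigenfunction. Both are completed by a lower bound for $N$ in terms of the holonomy group of a Bieberbach manifold \cite[Lemma~4.2]{SS}. More recently, Greilhuber and Speciel \cite[Theorem~B]{GS} showed that an $N$-product eigenbasis forces flatness for every $N$. This more general result rests on Egorov's theorem, semiclassical measures, and the construction of a torus action on part of the unit sphere bundle.

Our proof uses none of these tools and quotes no result of \cite{SS} or \cite{GS}, but it takes several ideas from \cite{SS}. Lemma~\ref{lem: doubling} and its proof are extracted from the proof of \cite[Lemma~3.1]{SS}. The plan of using phases as coordinates is also theirs, as is the idea of annihilating $\cos(m\alpha)\cos(m\beta)$ by a quadratic polynomial in $\Delta$ \cite[Lemma~3.5]{SS}. What is new is the evaluation of that relation at common maxima (Lemma~\ref{lem: dyadic}). It is exact for each $m$, and it needs the phases only locally, with no information about their gradients or Laplacians. The argument of Section~\ref{sec: torus} then takes the place of the holonomy bound.

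Besides the product rule
\begin{equation}
\label{eq: product rule}
    \Delta(fh)=f\Delta h+h\Delta f-2\ip{\grad f,\grad h},
\end{equation}
we use three textbook facts.

\begin{enumerate}
    \item[(F1)] \emph{At each $p\in M$, the differentials of the elements of an eigenbasis span $T_p^*M$.} Indeed, the eigenfunction expansion of a smooth function converges in every Sobolev norm, hence in $C^1$. A tangent vector which annihilates the basis therefore annihilates all smooth functions.

    \item[(F2)] \emph{A closed connected flat manifold is isometric to $\R^n/\Gamma$, where $\Gamma$ is a discrete group of Euclidean isometries acting freely.} This is the Killing--Hopf theorem \cite[Chapter~8]{doCarmo}.

    \item[(F3)] \emph{A solution of $\Delta\phi=\lambda\phi$ on $\R^n$, with $\lambda\geq0$, is real-analytic.} Indeed, $e^{\sqrt\lambda\,t}\phi(x)$ is harmonic on $\R^{n+1}$.
\end{enumerate}

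\begin{exa}[Tori]
\label{ex: torus}
Let $M=\R^n/\Lambda$ and let $\Lambda^*$ be the dual lattice. Take the constant function together with $\cos\ip{\xi,x}$ and $\sin\ip{\xi,x}$, for one $\xi$ from each pair $\pm\xi$ of nonzero vectors in $2\pi\Lambda^*$. After normalization these form an eigenbasis, and by the product-to-sum formulas it is a $2$-product eigenbasis.

This example also suggests how to recover the metric. The operator $L=\Delta-\abs{\xi}^2-\abs{\eta}^2$ multiplies the two terms of
\[
    u=\cos\ip{\xi,x}\cos\ip{\eta,x}=\tfrac12\cos\ip{\xi+\eta,x}+\tfrac12\cos\ip{\xi-\eta,x}
\]
by $\pm2\ip{\xi,\eta}$. Hence $L^2u=4\ip{\xi,\eta}^2$ wherever both factors equal $1$. We will see that the same formula holds at such points on a general manifold.
\end{exa}

\section{Flatness From Common Maxima}
\label{sec: flat}

This section proves Proposition~\ref{prop: flat}. Lemma~\ref{lem: doubling} lets us double the phase of a basis element, and Lemma~\ref{lem: dyadic} uses the doubled phases to compare the metric at two points.

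Fix a $2$-product eigenbasis. Since $M$ is connected, exactly one of its elements is constant, and the others have mean zero and positive eigenvalue. Let $\cB$ be the set of functions $\pm\phi/\norm{\phi}_\infty$, where $\phi$ runs over the nonconstant basis elements.

\begin{lemma}
\label{lem: doubling}
If $\phi\in\cB$, then $2\phi^2-1\in\cB$.
\end{lemma}

\begin{proof}
The function $\phi^2$ is nonconstant and has mean $c>0$. So $\phi^2=c+\chi$, where $\chi$ is a nonzero multiple of an element of $\cB$. Let $\lambda$ and $\kappa$ be the eigenvalues of $\phi$ and $\chi$. At a critical point of $\phi$, \eqref{eq: product rule} gives $\kappa(\phi^2-c)=\Delta(\phi^2)=2\lambda\phi^2$, that is,
\[
    (\kappa-2\lambda)\phi^2=\kappa c\neq0.
\]
Thus $\phi^2$ has the same value at the maximum and at the minimum of $\phi$, and $\phi$ has range $[-1,1]$. This applies to every element of $\cB$, so the range $[-c,1-c]$ of $\chi$ is symmetric about $0$. Therefore $c=1/2$, and $2\phi^2-1=2\chi$ has supremum norm $1$ and lies in $\cB$.
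\end{proof}

The next lemma is the heart of the proof. Call a real number \emph{dyadic} if it has the form $\pi j/2^k$ with $j,k\in\Z$.

\begin{lemma}
\label{lem: dyadic}
Let $\phi,\psi\in\cB$, possibly equal, and let $U$ be an open set on which $\abs{\phi}<1$ and $\abs{\psi}<1$. On $U$, put
\[
    \alpha=\arccos\phi,\qquad \beta=\arccos\psi,\qquad G=\ip{\grad\alpha,\grad\beta}.
\]
Then $G^2$ has the same value at all points of $U$ where $\alpha$ and $\beta$ are both dyadic.
\end{lemma}

\begin{proof}
Let $q$ and $q'$ be two such points. Choose $m=2^k$ so large that $m\alpha$ and $m\beta$ lie in $2\pi\Z$ at both points. Applying Lemma~\ref{lem: doubling} $k$ times, we obtain $f,h\in\cB$ with $f=\cos(m\alpha)$ and $h=\cos(m\beta)$ on $U$. Let $\lambda$ and $\mu$ be their eigenvalues, and set
\[
    u=fh,\qquad L=\Delta-\lambda-\mu.
\]
By the $2$-product property, $u$ is a sum of at most two eigenfunctions of $L$. So there are constants $a,b\in\R$ with
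\begin{equation}
\label{eq: quadratic}
    L^2u-(a+b)Lu+ab\,u=0.
\end{equation}

We evaluate this at $q$ and $q'$. Write $s=\sin(m\alpha)$ and $t=\sin(m\beta)$. By \eqref{eq: product rule},
\[
    Lu=-2\ip{\grad f,\grad h}=-2m^2Gst\qquad\text{on }U.
\]
At $q$ and at $q'$ we have $s=t=0$, $\grad s=m\grad\alpha$ and $\grad t=m\grad\beta$. At these two points, therefore, $u=1$ and $Lu=0$, and \eqref{eq: product rule} applied to the factors $Gs$ and $t$ gives
\[
    L^2u=-2m^2\Delta(Gs\cdot t)=4m^2\ip{\grad(Gs),\grad t}=4m^4G^2.
\]
Now \eqref{eq: quadratic} reads $4m^4G^2+ab=0$ at both points, so $G(q)^2=G(q')^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: flat}]
Fix $p\in M$. By (F1), there are $\phi_1,\dots,\phi_n\in\cB$ with linearly independent differentials at $p$. None of them has an extremum at $p$, so $\abs{\phi_i(p)}<1$, and the functions $\alpha_i=\arccos\phi_i$ are coordinates on a connected open neighborhood $U$ of $p$. In these coordinates the inverse metric is
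\[
    g^{ij}=\ip{\grad\alpha_i,\grad\alpha_j}.
\]
The points all of whose coordinates are dyadic are dense in $U$, and $(g^{ij})^2$ is constant on them by Lemma~\ref{lem: dyadic}. Since $g^{ij}$ is continuous and $U$ is connected, $g^{ij}$ is constant on $U$. Hence $g$ is flat near $p$, and so everywhere.

Now let $\phi\in\cB$. Choosing $p$ with $d\phi(p)\neq0$, we may take $\phi_1=\phi$ above. The Christoffel symbols of the coordinates $\alpha_i$ vanish, so $\alpha_1$ has zero Hessian on $U$. On a small ball in the universal cover, which is $\R^n$ by (F2), the lift of $\alpha_1$ is thus a nonconstant affine function $\ip{\xi,x}+\theta$. The lift of $\phi$ equals $\cos(\ip{\xi,x}+\theta)$ on this ball, and by (F3) on all of $\R^n$.
\end{proof}

\section{From Flat Manifolds to Tori}
\label{sec: torus}

It remains to show that the deck transformations are translations. The exponentials $e^{i\ip{\xi,x}}$, $\xi\in\R^n$, are linearly independent, so a finite linear combination of them has a well-defined set of \emph{frequencies}, namely those $\xi$ whose coefficient is nonzero. The frequencies of the plane wave $C\cos(\ip{\xi,x}+\theta)$ are $\pm\xi$.

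\begin{proof}[Proof of Proposition~\ref{prop: torus}]
Write $M=\R^n/\Gamma$ as in (F2), and regard functions on $M$ as $\Gamma$-invariant functions on $\R^n$. Let $\Xi$ be the set of all frequencies of basis elements. The gradient of a plane wave is parallel to its frequencies, so $\Xi$ spans $\R^n$ by (F1).

Let $\gamma(x)=Ax+v$ be an element of $\Gamma$. If a basis element $\phi$ has frequencies $\pm\xi$, then $\phi\circ\gamma$ has frequencies $\pm A^\intercal\xi$. Since $\phi\circ\gamma=\phi$, we get
\begin{equation}
\label{eq: signs}
    A^\intercal\xi=\pm\xi\qquad\text{for each }\xi\in\Xi.
\end{equation}
We claim that the sign is the same for all nonzero $\xi\in\Xi$. Otherwise there are basis elements $\phi$ and $\psi$, with nonzero frequencies $\xi$ and $\eta$, such that $A^\intercal\xi=\xi$ and $A^\intercal\eta=-\eta$. Then $\xi$ and $\eta$ are linearly independent, so the four vectors $\pm\xi\pm\eta$ are distinct and each is a frequency of $\phi\psi$. As $\phi\psi$ is a finite linear combination of basis elements, $\xi+\eta\in\Xi$. But $A^\intercal(\xi+\eta)=\xi-\eta\neq\pm(\xi+\eta)$, contradicting \eqref{eq: signs}.

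Since $\Xi$ spans $\R^n$, the claim gives $A=\pm\operatorname{Id}$. If $A=-\operatorname{Id}$, then $\gamma$ is a nontrivial element of $\Gamma$ fixing $v/2$, which is impossible because $\Gamma$ acts freely. So $\Gamma$ is a discrete group of translations with compact quotient, that is, a full-rank lattice.
\end{proof}

Propositions~\ref{prop: flat} and~\ref{prop: torus}, together with Example~\ref{ex: torus}, prove Theorem~\ref{thm: main}.

\end{document}
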